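\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\title{Abstract blowing down in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

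\begin{document}
\begin{abstract}
Let $\tX$ be obtained from a variety $X$ by blowing up smooth centres. For one
point on a surface, Van den Bergh recovered $\coh(X)$ from $\coh(\tX)$ by means
of a perverse $t$-structure. We extend his theorem to a smooth centre of any
codimension, to every sequence of centres lying over finitely many points, and
more generally to sequences satisfying an equidimensionality condition. Without
this condition the theorem fails from dimension four on. We also answer his
question whether an abstract blowing down is noetherian.
\end{abstract}
\maketitle

\section{Introduction}
All schemes in this note are quasi-projective over an algebraically closed
field $k$. Let $X$ be a variety and consider a sequence
\begin{equation}\label{tower}
\tX=X_r\to X_{r-1}\to\cdots\to X_0=X
\end{equation}
in which $X_{i+1}$ is the blowing up of a smooth irreducible closed subvariety
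$S_i\subset X_i$ contained in the smooth locus. Let $\alpha:\tX\to X$ be the
composition and let $d$ be the largest dimension of a fibre of $\alpha$. Put
\[
\Dc=D^b(\coh(\tX)),\qquad \Nc=\{B\in\Dc\mid R\alpha_*B=0\},\qquad
\Sc={}^\perp\Nc .
\]
The functor $L\alpha^*$ identifies $D^b(\coh(X))$ with $\Sc$ \cite{Or}. Every
$B\in\Dc$ sits in a unique triangle $B_\Sc\to B\to B_\Nc$ with
$B_\Sc=L\alpha^*R\alpha_*B\in\Sc$ and $B_\Nc\in\Nc$.

We would like to cut $\coh(X)$ out of $\Sc$ by a $t$-structure on $\Dc$ which
depends only on $\coh(\tX)$ and $\Nc$. There is a natural candidate for each
integer $p$, as in \cite{Br}:
\begin{align*}
\Dc^p_{\le0}&=\{B\in\Dc\mid B_\Sc\in\Dc_{\le0},\ B_\Nc\in\Dc_{\le p}\},\\
\Dc^p_{\ge0}&=\{B\in\Dc\mid \Hom(U[1],B)=0\text{ for all }U\in\Dc^p_{\le0}\}.
\end{align*}
Here $\Dc_{\le p}$ consists of the complexes without cohomology in degrees
$>p$. If this pair is a $t$-structure, we call it the \emph{perverse
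$t$-structure}. Since $\alpha$ is surjective, for $p=0$ the definition reads
\begin{equation}\label{pzero}
\Dc^0_{\le0}=\{B\in\Dc_{\le0}\mid R\alpha_*B\in D^b(\coh(X))_{\le0}\}.
\end{equation}

Suppose that $\alpha$ blows up one point of a surface, with exceptional curve
$L$, and put $N=\Oc_L(L)$. Then $d=1$ and $B_\Nc=\RHom(B,N)^*\otimes N$. For
$p=-1$ we find the $t$-structure of \cite{VdB}, and the main theorem of that
paper says that it restricts to $\Sc$, with heart $\coh(X)$. In higher
dimension the difficulty lies in the existence of the truncation functors. Our
main result is the following.

\begin{theorem}\label{main}
Assume that each centre $S_i$ in \eqref{tower} satisfies one of the following
conditions.
\begin{enumerate}
\item[(a)] The image of $S_i$ in $X$ lies in the union of the images of
$S_0,\dots,S_{i-1}$.
\item[(b)] All fibres of $\tX\to X_i$ over points of $S_i$ have the same
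dimension.
\end{enumerate}
Then $(\Dc^p_{\le0},\Dc^p_{\ge0})$ is a bounded $t$-structure for every $p$,
and $R\alpha_*$ is $t$-exact. If $p\le-d$ then this $t$-structure restricts to
$\Sc$, and $R\alpha_*$ identifies the heart of the restriction with $\coh(X)$.
\end{theorem}

The hypothesis holds for a single blowing up, whatever the codimension of its
centre. It holds for every sequence whose centres lie over a finite subset of
$X$, since then a centre which fails (a) is a point. It also holds whenever
each $\tX\to X_i$ is locally a product along $S_i$, for example when the
coordinate subspaces of $\PP^n$ are blown up in order of increasing dimension.

One might hope that no hypothesis is needed. This is so if $\dim X\le3$ (Remark
\ref{two}), but in no higher dimension.

\begin{theorem}\label{counter}
Let $X=\PP^n$ with $n\ge4$ and let $r=2$. Let $S_0$ be a linear subspace of
codimension three, and let $S_1$ be a smooth cubic curve in one of the fibres
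$\PP^2$ of $X_1\to X$. Then $(\Dc^p_{\le0},\Dc^p_{\ge0})$ is not a
$t$-structure for any $p$.
\end{theorem}

We do not know a condition on $\alpha$ which is both necessary and sufficient.

Van den Bergh also blows down an object $N$ of an abstract noetherian abelian
category. He asks whether the result is noetherian and, if not, what conditions
should be added \cite[Question 4.3]{VdB}. In \S\ref{noeth} we show that it need
not be noetherian, and that it is noetherian if $\chi(N',N)>0$ for all nonzero
$N'\subset N$. The inequality cannot be weakened to $\ge0$.

For fibres of dimension one the perverse $t$-structures are due to Bridgeland
\cite{Br}. Fibres of dimension two are treated by Fiorot \cite[\S7]{Fi}, whose
construction in higher dimension is conditional on a conjecture; see also
\cite{SS}. Kuznetsov, Liu and Perry \cite{KLP} give a general theory of induced
$t$-structures. In \cite[\S1.3]{KLP} they raise the problem of constructing the
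$t$-structure \eqref{pzero} for fibres of arbitrary dimension, and Theorems
\ref{main} and \ref{counter} address this problem. Other $t$-structures on
$\Dc$ are obtained by gluing the components of Orlov's decomposition \cite{Or},
or from tilting bundles \cite{To,TU}. Those constructions use more data than
$\coh(\tX)$ and $\Nc$.

The method of \cite{VdB,KLP} is tilting in the sense of \cite{HRS}. As is
pointed out in \cite{KLP}, it is hard to iterate because the tilted heart need
not be noetherian. We truncate instead among quasi-coherent complexes, as in
\cite[Appendix A]{KLP}, and then prove that the result is coherent by induction
on the support.

\section{Truncation}
In this section and the next two, $\alpha:\tX\to X$ is any projective morphism
with $R\alpha_*\Oc_{\tX}=\Oc_X$ and with fibres of dimension at most $d$. We
write $\Uc$ for the right hand side of \eqref{pzero}. We view $\Dc$ as the
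category of complexes with bounded coherent cohomology in
$\bar\Dc=D(\Qch(\tX))$. The \emph{fibre} of a map is its cone shifted by
$[-1]$.

Let $\bar\Uc\subset\bar\Dc$ be the closure of $\Uc$ under direct sums,
extensions and $[1]$. In the derived category of a Grothendieck category, such
a closure of a set of objects is always the part $\le0$ of a $t$-structure
\cite[Proposition 3.2]{AJS}. The part $\ge1$ is
\[
\Vc=\{G\in\bar\Dc\mid\Hom(U,G)=0\text{ for all }U\in\Uc\}.
\]
We denote the truncation functors of this $t$-structure by $\tau^0_{\le n}$,
$\tau^0_{\ge n}$ and its heart by $\bar\Bc$. The standard truncations are
$\tau_{\le n}$, $\tau_{\ge n}$. For a triangle $B'\to B\to B''$ the universal
properties give
\begin{equation}\label{rules}
\tau^0_{\ge1}B=\tau^0_{\ge1}B''\ \text{ if }B'\in\bar\Uc,\qquad
\tau^0_{\le0}B'=\tau^0_{\le0}B\ \text{ if }B''\in\Vc.
\end{equation}

Fix an ample line bundle $A$ on $X$. We say that a section $t$ of $A^n$
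\emph{kills} $G\in\bar\Dc$ if $t:G\to G\otimes\alpha^*A^n$ is zero in
$\bar\Dc$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\bar\Dc_{\le-d}\subset\bar\Uc\subset\bar\Dc_{\le0}$. In particular the
two $t$-structures on $\bar\Dc$ have the same bounded objects.
\item $R\alpha_*$ is $t$-exact for the new $t$-structure. In particular
$\bar\Uc\cap\Dc=\Uc$.
\item If $t$ kills $G$ then it kills all $\tau^0_{\le n}G$ and
$\tau^0_{\ge n}G$. If $G\in\bar\Bc$ it also kills the subobjects and quotients
of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second inclusion in (1) is clear. A complex in $\bar\Dc_{\le-d}$ has a
resolution by direct sums of coherent sheaves placed in degrees $\le-d$. It is
the homotopy colimit of the bounded stupid truncations of this resolution.
Since $F[d]\in\Uc$ for coherent $F$, we get the first inclusion.

The functor $R\alpha_*$ commutes with direct sums, so it is right $t$-exact.
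Let $G\in\Vc$. Then $R\alpha_*G$ is bounded below by (1). As
$\alpha^*A^n\in\Uc$, we have $\Hom(A^n[j],R\alpha_*G)=0$ for all $n$ and all
$j\ge0$. So the lowest cohomology sheaf of $R\alpha_*G$ lies in degree $\ge1$.
This proves (2).

The autoequivalence $-\otimes\alpha^*A$ and its inverse preserve $\Uc$, so they
are $t$-exact. Now (3) follows from the naturality of multiplication by $t$.
\end{proof}

Call $B\in\Dc$ \emph{good} if $\tau^0_{\ge1}B\in\Dc$, or equivalently
$\tau^0_{\le0}B\in\Dc$. Call a closed subset $Y\subset X$ \emph{good} if all
objects of $\Dc$ supported on $\alpha^{-1}(Y)$ are good. The empty set is good.
If $X$ is good then $\Uc$ is the part $\le0$ of a $t$-structure on $\Dc$, by
Lemma \ref{basic}(2).

\begin{lemma}\label{open}
If $Y$ is good and $\alpha$ is an isomorphism over $X-Y$, then $X$ is good.
\end{lemma}
\begin{proof}
Let $B\in\Dc$. Since $\tau_{\ge1}B\in\Vc$, by \eqref{rules} we may assume
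$B\in\Dc_{\le0}$. Resolve $\tau_{\le0}R\alpha_*B$ by vector bundles in degrees
$\le0$, and let $P$ be the part of the resolution in degrees $\ge-d$. Then
$\alpha^*P\in\Uc$. Over $X-Y$ the cone $B'$ of $\alpha^*P\to B$ has cohomology
only in degrees $<-d$. Moreover $\tau_{\le-d}B'\in\Uc$. Hence
$\tau^0_{\ge1}B=\tau^0_{\ge1}\tau_{\ge1-d}B'$ by \eqref{rules}, and
$\tau_{\ge1-d}B'$ is supported on $\alpha^{-1}(Y)$.
\end{proof}

\section{The formalism of almost coherent sheaves}
Fix a closed subset $Y\subset X$ with ideal $J$. Let $F$ be a quasi-coherent
sheaf on a projective $X$-scheme. We call $F$ \emph{negligible} if $J^nF=0$ for
some $n$, and \emph{almost coherent} if $J^nF$ is coherent for some $n$. We use
the same words for bounded complexes whose cohomology sheaves have these
properties. For $Y=\emptyset$ they mean ``zero'' and ``coherent''.

Both classes are closed under subobjects, quotients and extensions. To see the
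last point for almost coherent sheaves, suppose that $J^nF'$ and $J^n(F/F')$
are coherent. Then $J^nF\subset F_0+F'$ for some coherent $F_0\subset F$, whence
$J^{2n}F\subset F_0+J^nF'$. An almost coherent sheaf is an extension of a
negligible sheaf by a coherent one. Therefore both classes are preserved by
twisting with line bundles, and by inverse images and higher direct images
under morphisms of projective $X$-schemes.

\begin{lemma}\label{descent}
Let $\sigma:X'\to X$ be projective and an isomorphism over $X-Y$. Let $M$ be a
bounded complex of quasi-coherent sheaves on $X'$. If $R\sigma_*M$ has coherent
cohomology then $M$ is almost coherent.
\end{lemma}
\begin{proof}
We may assume $X=\Spec R$ and $X'\subset\PP^l_R$. Let $V$ be a vector bundle on
$X'$ and let $t\in J$. The open set $X'_t$ is affine, so there $V$ is a summand
of some $\Oc^s$. Clearing denominators, we see that some $t^n:V\to V$ factors
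through $\Oc_{X'}^s$. Hence the modules $t^nH^q(X',M\otimes V)$ are finitely
generated. Letting $t$ run through generators of $J$, we find that
$R\Gamma(X',M\otimes V)$ is almost coherent.

By Beilinson's resolution of the diagonal \cite{Be}, the direct image of $M$ on
$\PP^l_R$ is an iterated extension of the complexes
$\Oc(-a)\otimes_RR\Gamma(X',M\otimes\Omega^a_{\PP^l_R/R}(a))[a]$ for
$0\le a\le l$. These are almost coherent.
\end{proof}

\begin{lemma}\label{almost}
Assume that $Y$ is good. If $B\in\Dc$ and $\tau^0_{\ge1}B$ is almost coherent,
then $B$ is good.
\end{lemma}
\begin{proof}
Put $T=\tau^0_{\le0}B$ and $G=\tau^0_{\ge1}B$. Then $T$ is almost coherent. We
first construct $T_0\in\Dc$ and a map $T_0\to T$ whose cone $C$ is negligible.

If $T$ is not negligible, let $b$ be minimal such that $H^b(T)$ is not
negligible. Choose $n$ such that $H=J^nH^b(T)$ is coherent. The complex
$\tau_{\le b-1}T$ is represented by a bounded below complex of injectives
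supported on $\alpha^{-1}(Y)$. So the composition
$H[-b]\to H^b(T)[-b]\to(\tau_{\le b-1}T)[1]$ becomes zero after increasing $n$.
Thus the inclusion of $H$ lifts to a map $H[-b]\to T$. Its cone has negligible
cohomology in degree $b$, and the same cohomology as $T$ in the other degrees.
Repeating this finitely often gives a map $T\to C$ with $C$ negligible, whose
fibre $T_0$ lies in $\Dc$.

Let $B'\in\Dc$ be the cone of $T_0\to B$. There is a triangle $C\to B'\to G$
such that $B\to B'\to G$ is the canonical map. Applying $\tau^0_{\ge1}$ shows
that $G$ is a summand of $\tau^0_{\ge1}B'$. So it suffices to prove that $B'$
is good.

By \eqref{rules}, the object $T'=\tau^0_{\le0}B'$ equals $\tau^0_{\le0}C$.
Choose sections $t_1,\dots,t_s$ of powers of $A$ whose common zero set is $Y$.
If two sections kill two terms of a triangle, then their product kills the
third. So, after replacing the $t_j$ by powers, we may assume that they kill
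$C$, and hence $T'$. Put $B_0=B'$, and let $B_j$ be the fibre of multiplication
by $t_j$ on $B_{j-1}$. The map $T'\to B'$ lifts successively to
$B_1,\dots,B_s$. Therefore $T'$ is a summand of $\tau^0_{\le0}B_s$. This lies
in $\Dc$, because $B_s\in\Dc$ is supported on $\alpha^{-1}(Y)$.
\end{proof}

\section{Blowing down a divisor}
We keep $Y$ and $J$. Let $\tX\xrightarrow{g}X'\xrightarrow{\sigma}X$ be a
factorization of $\alpha$ into projective morphisms, and let $S\subset X'$ be a
closed subscheme. Let $E=g^{-1}(S)$ be the scheme-theoretic inverse image, with
maps $i:E\to\tX$ and $\rho:E\to S$. We impose the following conditions.
\begin{enumerate}
\item $\sigma$ is an isomorphism over $X-Y$.
\item $E$ is an effective Cartier divisor on $\tX$.
\item $\rho$ is flat, with Gorenstein fibres of pure dimension $e$.
\item $R\rho_*\Oc_E=\Oc_S$, and $R^q\rho_*\Oc_E(-aE)=0$ for all $q,a>0$.
\end{enumerate}
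Note that $E$ may be reducible and non-reduced.

\begin{theorem}\label{step}
If $Y$ is good then so is $Y\cup\sigma(S)$.
\end{theorem}

The proof takes up the rest of this section. By condition (3) and duality
\cite{Ha}, the functor $R\rho_*$ has the right adjoint
$\rho^!=\omega\otimes\rho^*(-)[e]$, where $\omega$ is a line bundle. For a
quasi-coherent sheaf $W$ on $S$ we have
\[
R\rho_*(\omega(aE)\otimes\rho^*W)=
R\mathcal{H}om(R\rho_*\Oc_E(-aE),W)[-e].
\]
So condition (4) gives $R\rho_*\rho^!=\mathrm{id}$ and
\begin{equation}\label{vanish}
R^q\rho_*(\omega(aE)\otimes\rho^*W)=0\qquad\text{for $q<e$ and $a\ge0$.}
\end{equation}

\begin{lemma}\label{cells}
Let $G\in\Vc$ be bounded. For each $j\le-1$ there is a quasi-coherent sheaf
$W_j$ on $S$ such that $H^j(i^!G)\cong\omega\otimes\rho^*W_j$.
\end{lemma}
\begin{proof}
Put $M=\tau_{\le-1}i^!G$. Suppose that $K\in D^b(\coh(E))_{\le0}$ and
$R\rho_*K=0$. Then $i_*K\in\Uc$. Since $\Hom(K,(\tau_{\ge0}i^!G)[-1])=0$, we
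obtain
\begin{equation}\label{orth}
\Hom(K,M)\subset\Hom(K,i^!G)=\Hom(i_*K,G)=0.
\end{equation}

Represent $M$ by a bounded complex in degrees $\le-1$, and write it as the
directed union of its coherent subcomplexes $M_\lambda$. Put
$\Phi=\rho^!R\rho_*$ and let $\eta:\mathrm{id}\to\Phi$ be the unit. We have
\[
H^j(\Phi(-))=\omega\otimes\rho^*H^{j+e}(R\rho_*(-)),
\]
so $\Phi M_\lambda$ lies in degrees $\le-1$. Thus the fibre of
$\eta_\lambda:M_\lambda\to\Phi M_\lambda$ lies in $D^b(\coh(E))_{\le0}$, and it
is annihilated by $R\rho_*$. By \eqref{orth}, the inclusion $M_\lambda\to M$
factors through $\eta_\lambda$.

This has two consequences. First, $H^j(M)$ is a quotient of
$\bigoplus_\lambda H^j(\Phi M_\lambda)$. Second, $H^j(M)\to H^j(\Phi M)$ is
injective, because its kernel is the direct limit of the sheaves
$\ker H^j(\eta_\lambda)$, and these map to zero in $H^j(M)$. Hence
$\omega^{-1}\otimes H^j(M)$ is the image of a map $\rho^*W'\to\rho^*W''$. The
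lemma follows, since $\rho^*$ is exact and fully faithful.
\end{proof}

Let $I\subset\Oc_X$ be the intersection of $J$ with the ideal of the
scheme-theoretic image of $S$. Fix finitely many sections of a power $A^n$
which generate $I\otimes A^n$. We say that \emph{$I$ kills $G$} if these
sections kill $G$.

\begin{lemma}\label{key}
Assume that $Y$ is good. If $B\in\Dc$ and $I$ kills $G=\tau^0_{\ge1}B$, then
$B$ is good.
\end{lemma}
\begin{proof}
By Lemma \ref{almost} it suffices to show that the sheaves $G_j=H^j(G)$ are
almost coherent. By Lemma \ref{basic}, $G$ is bounded and
$R\alpha_*G=\tau_{\ge1}R\alpha_*B$. So $Rg_*G$ is almost coherent by Lemma
\ref{descent}. For $j\ge0$ the sheaf $G_j$ is a quotient of $H^j(B)$, hence
coherent.

The ideals $I\Oc_{\tX}$ and $\Oc_{\tX}(-E)$ agree over $X-Y$, so
$J^n\Oc_{\tX}(-E)\subset I\Oc_{\tX}$ for some $n$. Since $IG_j=0$, the maps
$G_j\to G_j(E)$ have negligible image. The triangle $i_*i^!G\to G\to G(E)$ and
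Lemma \ref{cells} therefore give sequences
\begin{equation}\label{seq}
0\to G_{j-1}(E)\to i_*(\omega\otimes\rho^*W_j)\to G_j\to0\qquad(j\le-1)
\end{equation}
which are exact up to negligible sheaves.

From now on we work in the Serre quotients of $\Qch(\tX)$ and $\Qch(X')$ by the
almost coherent sheaves. The functors $R^qg_*$ and their long exact sequences
descend to these quotients. Suppose that some $G_j$ is nonzero there, and let
$m$ be the smallest such index. Then $m\le-1$. We claim that
\begin{equation}\label{depth}
R^qg_*(G_j(aE))=0\qquad\text{for $q+j<e+m$ and $a\ge0$.}
\end{equation}
This is clear for $j<m$ and for $j\ge0$. If $m\le j\le-1$ then $q<e$. So
\eqref{vanish} and \eqref{seq} give an injection
\[
R^qg_*(G_j(aE))\to R^{q+1}g_*\bigl(G_{j-1}((a+1)E)\bigr),
\]
and the claim follows by induction on $j$.

Consider the spectral sequence $E_2^{q,j}=R^qg_*G_j\Rightarrow
H^{q+j}(Rg_*G)=0$. The differentials arriving at the position $(e,m)$ vanish by
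\eqref{depth}. Those leaving it vanish because $G_j=0$ for $j<m$. Hence
$R^eg_*G_m=0$. But \eqref{seq} for $j=m$ says that
$G_m=i_*(\omega\otimes\rho^*W_m)$, so that $R^eg_*G_m=W_m$. Thus $W_m$ is
almost coherent, and then so is $G_m$. This contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Let $\Bc_1$ be the class of objects of $\bar\Bc\cap\Dc$ which are killed by
$I$. It is closed under kernels and cokernels in $\bar\Bc$. Indeed, let $\phi$
be a map in $\Bc_1$ and let $B\in\Dc$ be its fibre. Then
$\tau^0_{\le0}B=\ker\phi$ and $\tau^0_{\ge1}B=(\coker\phi)[-1]$. Both are
killed by $I$, so both lie in $\Dc$ by Lemma \ref{key}.

Let $\Bc_\infty$ be the class of objects of $\bar\Bc$ having a finite
filtration with quotients in $\Bc_1$. We show that the kernel and cokernel of a
map $\phi:P\to Q$ in $\Bc_\infty$ are in $\Bc_\infty$.

First let $P\in\Bc_1$. We use induction on the length of the filtration of $Q$.
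Let $Q'$ be its last proper term and put $P'=\ker(P\to Q/Q')\in\Bc_1$. Then
$\ker\phi=\ker(P'\to Q')$, and $\coker\phi$ is an extension of
$\coker(P\to Q/Q')$ by $\coker(P'\to Q')$. This settles the first case.

In general we use induction on the length of the filtration of $P$. Let
$P'\in\Bc_1$ be its first term and consider
$\psi:P/P'\to\coker(P'\to Q)$. Then $\coker\phi=\coker\psi$, and $\ker\phi$ is
an extension of $\ker\psi$ by $\ker(P'\to Q)$. This settles the general case.

It follows that the bounded complexes whose $\bar\Bc$-valued cohomology objects
all lie in $\Bc_\infty$ form a triangulated subcategory $\Dc'$. Its objects lie
in $\Dc$ and are good.

Let $F$ be a coherent sheaf on $\tX$ with $IF=0$. All its truncations for the
new $t$-structure are killed by $I$. They lie in $\Dc$, by Lemma \ref{key}
applied to the shifts of $F$. So $F\in\Dc'$. Every object of $\Dc$ supported
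over $Y\cup\sigma(S)$ is an iterated extension of shifts of such sheaves, and
is therefore good.
\end{proof}

\begin{remark}
No smoothness was used. For instance, let $X$ be the affine cone over a smooth
projectively normal variety $Z$ with $H^q(Z,\Oc_Z(a))=0$ for $q>0$ and $a\ge0$,
and let $\alpha$ blow up the vertex. Take $X'=X$, $Y=\emptyset$ and let $S$ be
the vertex. Theorem \ref{step} and Lemma \ref{open} show that \eqref{pzero}
defines a $t$-structure in this case too.
\end{remark}

\section{The case of smooth centres}
Now let $\alpha$ be as in \eqref{tower}. Over the smooth locus of $X$ it is a
morphism of smooth varieties, and near the singular locus it is an isomorphism.
So the two adjoints $L\alpha^*$ and $\alpha^!$ of $R\alpha_*$ preserve bounded
coherent complexes, and both are fully faithful. Thus $\Dc$ is a recollement of
$\Nc$ and $D^b(\coh(X))$.

\begin{lemma}\label{glue}
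Fix $p$. The pair $(\Dc^p_{\le0},\Dc^p_{\ge0})$ is a $t$-structure if and only
if $\Nc\cap\Dc_{\le0}$ is the part $\le0$ of a $t$-structure on $\Nc$. In that
case it is bounded and $R\alpha_*$ is $t$-exact.
\end{lemma}
\begin{proof}
Suppose that the pair is a $t$-structure. Both $R\alpha_*$ and its left adjoint
are right $t$-exact, so $R\alpha_*$ is $t$-exact. Hence the truncation functors
preserve $\Nc$. They give a $t$-structure on $\Nc$ whose part $\le0$ is
$\Nc\cap\Dc_{\le p}$, and we may shift it.

Conversely, glue the $t$-structure given by $\Nc\cap\Dc_{\le p}$ to the
standard one on $D^b(\coh(X))$ \cite[1.4.10]{BBD}. The part $\le0$ of the
result is $\Dc^p_{\le0}$. It is bounded since
$\Dc_{\le-c}\subset\Dc^p_{\le0}\subset\Dc_{\le c}$ for $c=d+|p|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y_i\subset X$ be the union of the images of $S_0,\dots,S_{i-1}$. We show
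by induction that $Y_i$ is good, starting from $Y_0=\emptyset$. If $S_i$
satisfies (a) then $Y_{i+1}=Y_i$. If it satisfies (b), we apply Theorem
\ref{step} with $X'=X_i$, $S=S_i$ and $Y=Y_i$.

Condition (1) is clear. Let $h:\tX\to X_{i+1}$ be the projection and let
$E'\subset X_{i+1}$ be the exceptional divisor over $S_i$. Then $E=h^*E'$, which
gives (2). As a divisor in a smooth open subset of $\tX$, the scheme $E$ is
Gorenstein and equidimensional. Since $S_i$ is smooth, (b) implies that $\rho$
is flat, and then its fibres are Gorenstein. This gives (3). From
$Rh_*\Oc_{\tX}=\Oc_{X_{i+1}}$ and the projection formula we get
$Rh_*\Oc_E(-aE)=\Oc_{E'}(-aE')$. Now $E'$ is a projective bundle over $S_i$
with $\Oc_{E'}(-E')=\Oc(1)$, and (4) follows.

So $Y_r$ is good, and by Lemma \ref{open} so is $X$. This gives the
$t$-structure for $p=0$, and Lemma \ref{glue} gives it for all $p$.

For the last statement we check that $\alpha$ has Tor-dimension at most $d$.
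Let $y\in\tX$ be a closed point over a smooth point $x$, and let $n=\dim X$. A
regular system of parameters at $x$ consists of $n$ elements, and these
generate an ideal of height at least $n-d$ in the regular ring $\Oc_{\tX,y}$.
Their Koszul homology $\operatorname{Tor}_q^{\Oc_{X,x}}(\Oc_{\tX,y},k)$
therefore vanishes for $q>d$. The bound follows from the local criterion for
flatness.

Now let $p\le-d$, $M\in D^b(\coh(X))_{\ge0}$ and $B\in\Dc^p_{\le0}[1]$. Then
$\Hom(B_\Sc,L\alpha^*M)=\Hom(R\alpha_*B,M)=0$. Also
$\Hom(B_\Nc,L\alpha^*M)=0$, because $B_\Nc\in\Dc_{\le-d-1}$ and
$L\alpha^*M\in\Dc_{\ge-d}$. So $L\alpha^*M\in\Dc^p_{\ge0}$. Thus $L\alpha^*$
and $R\alpha_*$ are both $t$-exact, and they identify the standard
$t$-structure on $D^b(\coh(X))$ with
$(\Dc^p_{\le0}\cap\Sc,\Dc^p_{\ge0}\cap\Sc)$.
\end{proof}

\begin{remark}\label{two}
If $d\le2$ then (a) and (b) are not needed; compare \cite{Fi}. This can be seen
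by the argument of \cite[Theorem 4.1]{VdB}. The coherent sheaves with
$R^2\alpha_*=0$ form a torsion class. It contains all $\alpha^*A^n$, so the
torsion free objects have $\alpha_*=0$. For $K\in\Nc$ let $K'\to K\to K''$ be
the truncation triangle for the tilted $t$-structure. Then $R\alpha_*K'$ lies
in degrees $\le1$, while $R\alpha_*K''=R\alpha_*K'[1]$ lies in degrees $\ge1$.
So both vanish, and the tilted $t$-structure restricts to $\Nc$. The part
$\le0$ of the restriction is $\Nc\cap\Dc_{\le0}$, and Lemma \ref{glue} applies.
\end{remark}

\section{An example}
In this section we prove Theorem \ref{counter}. Let $\Pi\cong\PP^2$ be the
fibre of $X_1\to X$ containing the cubic $C=S_1$, and let $x\in X$ be its
image. Let $i:Z\to\tX$ be the exceptional divisor of the second blowing up. It
is a projective bundle $\rho:Z\to C$ with fibres of dimension $e=n-2\ge2$. The
strict transform $\Pi'$ of $\Pi$ meets $Z$ in a section of $\rho$. In local
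coordinates one finds
\begin{equation}\label{fibre}
\mathfrak m_x\Oc_{\tX}=I_Z\cdot I_{\Pi'}.
\end{equation}

By Lemma \ref{glue} it suffices to treat $p=0$. Suppose that the $t$-structure
exists. Take a line bundle $F$ on $Z$ so negative that $R\Gamma(Z,F)$ is
nonzero and concentrated in degree $e+1$. Let $T\to i_*F[1]\to G$ be the
triangle with $T\in\Dc^0_{\le0}$ and $G\in\Dc^0_{\ge1}$. Then
$G\in\Dc_{\le-1}$. By $t$-exactness $R\alpha_*G=R\alpha_*i_*F[1]$, so
$R\Gamma(G)$ is nonzero and concentrated in degree $e$. As in Lemma
\ref{basic}(3), sections vanishing at $x$ kill $G$. So the cohomology sheaves
of $G$ are annihilated by the ideal \eqref{fibre}.

Put $H=H^{-1}(G)$. The complex $R\Gamma(\tau_{\le-2}G)$ lies in degrees
$\le e-1$. So the triangle $\tau_{\le-2}G\to G\to H[1]$ gives
\[
H^e(\tX,H)=0,\qquad H^{e+1}(\tX,H)\ne0.
\]
The same holds for $H|_Z=H/I_ZH$, since $I_ZH$ is supported on the surface
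$\Pi'$ and $e+1\ge3$. Put $Q=R^e\rho_*(H|_Z)$. The Leray spectral sequence
shows that $H^0(C,Q)=0$ and $H^1(C,Q)\ne0$, so $\chi(Q)<0$. Let $\lambda$ be a
nontrivial line bundle of degree zero on $C$. Then
$\chi(\lambda^{-1}\otimes Q)<0$, whence $\Ext^1(\lambda,Q)\ne0$.

Now put $M=\tau_{\le-1}i^!G$. The image of $H^{-1}(M)\to H$ is the subsheaf
annihilated by $I_Z$, and this contains $I_{\Pi'}H$. So the cokernel of
$H^{-1}(M)\to H|_Z$ is supported on the section $Z\cap\Pi'$. Therefore the map
\[
H^{e-1}(R\rho_*M)=R^e\rho_*H^{-1}(M)\to Q
\]
is surjective. On a smooth curve $\Ext^1(\lambda,-)$ is right exact and every
bounded complex splits. Hence there is a nonzero map
$\phi:\lambda[-e]\to R\rho_*M$. Define $K$ by the triangle
\[
K\to M\oplus\rho^!\lambda[-e]\xrightarrow{(\eta,-\rho^!\phi)}\rho^!R\rho_*M,
\]
where $\eta$ is the unit. The middle term lies in degrees $\le0$ and the last
one in degrees $\le-1$. So $K$ lies in degrees $\le0$.

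Since $R\rho_*\eta$ is an isomorphism, $R\rho_*$ turns $K\to M$ into $\phi$. In
particular $K\to M$ is nonzero, and $R\Gamma(Z,K)=R\Gamma(C,\lambda)[-e]=0$. So
$i_*K\in\Dc^0_{\le0}$. As in \eqref{orth} we get
$\Hom(K,M)\subset\Hom(i_*K,G)=0$, which is a contradiction. \qed

\section{The noetherian property}\label{noeth}
We now turn to the setting of \cite[\S4]{VdB}. Let $\Ac$ be a noetherian
$k$-linear abelian category and let $N\in\Ac$ satisfy $\RHom(N,N)=k$. Assume
that the functors $\Ext^q(-,N)$ have finite dimensional values and vanish for
$q>2$, and that $\Ext^2(-,N)^*$ is representable. Put
\[
\Tc=\{T\in\Ac\mid\Hom(T,N)=0\},\qquad\Fc=\Tc^\perp.
\]
The \emph{abstract blowing down} $\Cc$ consists of the objects $C\in D^b(\Ac)$
with $\RHom(C,N)=0$ whose only cohomology objects are $H^{-1}(C)\in\Fc$ and
$H^0(C)\in\Tc$. By \cite[Theorem 4.1]{VdB} it is the heart of a $t$-structure
on $\{C\mid\RHom(C,N)=0\}$. Write $\chi(-,N)=\sum(-1)^q\dim\Ext^q(-,N)$.

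\begin{theorem}\label{noetherian}
\begin{enumerate}
\item If $\chi(N',N)>0$ for every nonzero subobject $N'\subset N$, then $\Cc$
is noetherian.
\item If $\Ac=\coh(\PP^2)$ and $N=\Oc_{\PP^2}$, then $\Cc$ is not noetherian.
\item Statement (1) is false with $\ge$ in place of $>$, even for modules over
a finite dimensional algebra.
\end{enumerate}
\end{theorem}

The condition in (1) holds when $\chi(N/N',N)=0$ for all nonzero $N'\subset N$.
This is what happens for an exceptional curve, where $N/N'$ is supported at
points.

\begin{proof}
(1) Let $C_0\to C_1\to\cdots$ be epimorphisms in $\Cc$. The induced maps on
$H^0$ are epimorphisms in $\Ac$, so we may assume that they are isomorphisms.
Put $F_n=H^{-1}(C_n)$. There are natural isomorphisms
$\Ext^q(F_n,N)=\Ext^{q+2}(H^0(C_n),N)$. So it suffices to prove the following
claim.
\begin{quote}
Let $F_0\to F_1\to\cdots$ be maps in $\Fc$ inducing isomorphisms on
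$\Hom(-,N)$, and assume $\Ext^q(F_n,N)=0$ for $q>0$. Then almost all these maps
are isomorphisms.
\end{quote}
We use induction on $s=\dim\Hom(F_n,N)$. If $s=0$ then $F_n\in\Tc\cap\Fc=0$.
Otherwise we have compatible evaluation maps $F_n\to N^s$. Their images
increase, so we may assume that they all equal the same $P\ne0$. Let
$F'_n\in\Fc$ be their kernels.

The space $\Ext^2(P,N)$ is a quotient of $\Ext^2(N^s,N)=0$, so
$\Ext^q(F'_n,N)=0$ for $q>0$. By the five lemma the maps $F'_n\to F'_{n+1}$
induce isomorphisms on $\Hom(-,N)$. Finally $P$ has a finite filtration whose
quotients are subobjects of $N$, so
\[
\dim\Hom(F'_n,N)=s-\chi(P,N)<s.
\]
By induction almost all maps $F'_n\to F'_{n+1}$ are isomorphisms, and the claim
follows.

For (2) and (3) we use a lemma.

\begin{lemma}\label{zigzag}
Let $u,v:P\to P'$ be monomorphisms in $\Ac$, where $P\in\Fc$ and
$\Ext^q(P,N)=0$ for $q>0$. Assume that $\coker v\in\Fc$, and that $K=\coker u$
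is nonzero with $\RHom(K,N)=0$. Then $\Cc$ is not noetherian.
\end{lemma}
\begin{proof}
Put $F_0=P$ and $v_0=\mathrm{id}_P$. Given a monomorphism $v_n:P\to F_n$, let
$F_{n+1}$ be the pushout of $v_n$ and $u$. Let $v_{n+1}$ be the composition
$P\xrightarrow{v}P'\to F_{n+1}$. It is a monomorphism, and its cokernel is an
extension of $\coker v_n$ by $\coker v$. Hence all $\coker v_n$ and all $F_n$
lie in $\Fc$.

On the other hand $F_n\to F_{n+1}$ is a monomorphism with cokernel $K$. So the
evaluation map $P\to N^s$, where $s=\dim\Hom(P,N)$, extends to compatible maps
$F_n\to N^s$. These induce isomorphisms on $\RHom(-,N)$. Their cones $C_n$ lie
in $\Cc$, since $H^{-1}(C_n)\subset F_n$ and
$\Hom(H^0(C_n),N)=\Hom(C_n,N)=0$. Also $K\in\Cc$. The triangles
$K\to C_n\to C_{n+1}$ thus give an infinite chain of proper epimorphisms in
$\Cc$.
\end{proof}

(2) The hypotheses on $N$ hold by Serre duality. Take $P=\Oc(-2)^2$,
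$P'=\Oc(-1)^4$ and
\[
u=\begin{pmatrix}x&y&z&0\\0&x&y&z\end{pmatrix}^{t},\qquad
v=\begin{pmatrix}x&y&0&0\\0&0&x&y\end{pmatrix}^{t}.
\]
The cokernel of $v$ is the sum of two copies of the ideal of a point. So both
it and $P$ embed in $N^2$ and lie in $\Fc$. The map $u$ has rank two
everywhere. So $K$ is a rank two bundle with trivial determinant, and hence is
self-dual. Therefore $\RHom(K,N)=R\Gamma(K)=0$, and Lemma \ref{zigzag} applies.

(3) We use Bondal's quiver and its exceptional module, see \cite{Ku,KLP}. Let
$\Ac$ be the category of finite dimensional representations
$V_1\rightrightarrows V_2\rightrightarrows V_3$, with arrows $a_1,b_1$ and
$a_2,b_2$ subject to $b_2a_1=a_2b_1=0$. It has global dimension two. The
functor $\Ext^2(-,N)^*$ is then left exact for any $N$, hence representable.

Let $N=(k,k,k)$ with $a_j=1$ and $b_j=0$, and let $P_j$ be the indecomposable
projectives. The resolution
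\[
0\to P_3\xrightarrow{a_2}P_2\xrightarrow{b_1}P_1\to N\to0
\]
shows that $\RHom(N,N)=k$. Let $u,v:P_3\to P_2$ be given by $a_2$ and $b_2$.
The nonzero subobjects of $N$ are $P_3$, $\coker v$ and $N$, and $\chi(-,N)$
takes the values $1$, $0$, $1$ on them. Since $a_2$ is invertible on $N$, we
have $\RHom(\coker u,N)=0$. So Lemma \ref{zigzag} applies again.
\end{proof}

\begin{remark}
Non-noetherian induced hearts also occur in \cite[\S1.2]{KLP}, on phantom
categories. Those are orthogonals of longer exceptional sequences, so they lie
outside the setting of \cite[Question 4.3]{VdB}.
\end{remark}

\end{document}
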